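\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dmr}{\mathfrak{dmr}}
\newcommand{\krv}{\mathfrak{krv}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Double shuffle relations, the harmonic antipode and the octagon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite abelian group of order $N$. We determine the normalized Lie series and group-like series that satisfy the antipode relation of Racinet's harmonic Hopf algebra attached to $G$. They are exactly the solutions of Enriquez's special derivation, special action and octagon equations. For $N=1$ the Lie statement is a theorem of Ren. It follows that the cyclotomic double shuffle relations imply these equations, and that for every $N$ the mixed pentagon equation implies all the other defining equations of a cyclotomic associator. This answers a question left open by Enriquez and Furusho. We also embed $\dmr_0^G$ in the Kashiwara--Vergne Lie algebra $\krv_{N+1}$, with dihedral symmetry, and show that for $N\ge2$ no further M\"obius symmetry holds.
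\end{abstract}
\maketitle

\section{Introduction}

\subsection{Multiple $L$-values and double shuffle relations}
The multiple $L$-values of level $N$ are the sums
\[
\sum_{n_1>\dots>n_l\ge1}\frac{\zeta_1^{n_1}\cdots\zeta_l^{n_l}}{n_1^{s_1}\cdots n_l^{s_l}},\qquad \zeta_i^N=1,\quad (s_1,\zeta_1)\ne(1,1).
\]
G.~Racinet \cite{Rac} wrote their shuffle, stuffle and regularization relations in a form that makes sense for any finite abelian group $G$ of order $N$. A group-like series $\Phi$ in letters $x$ and $y_g$ ($g\in G$) satisfies the \emph{double shuffle relations} if its regularization $\Phi_*$ is group-like for the harmonic coproduct $\Delta_*$. The infinitesimal version defines a Lie algebra $\dmr_0^G$, written $\dmr_0$ for $N=1$. The definitions are recalled in Section~\ref{sec:prelim}.

We write $G$ multiplicatively, put $z=-x-\sum_g y_g$, and define algebra automorphisms by
\[
t_h(x)=x,\quad t_h(y_g)=y_{hg},\qquad\qquad \iota(x)=z,\quad \iota(y_g)=y_{g^{-1}}.
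\]
Then $t_h(z)=z$, $\iota^2=\id$ and $\iota t_h=t_{h^{-1}}\iota$. Let $D$ be the dihedral group they generate. When $G$ is the group of $N$-th roots of unity, the letters $x,y_g,z$ belong to the points $0,g,\infty$ of $\mathbb P^1$, and $D$ consists of the maps $w\mapsto hw^{\pm1}$.

\subsection{Cyclotomic associators and their defining equations}
For cyclic $G$, B.~Enriquez \cite{En} defined a cyclotomic associator to be a pair $(\varphi,\Phi)$, with $\varphi$ a Drinfeld associator of parameter $\mu$, that satisfies the mixed pentagon equation and the \emph{octagon equation}
\begin{equation}\label{eq:oct}
t_a\big(\Phi^{-1}e^{\mu y_1/2}\Psi\big)\,e^{\mu z/N}\,\Psi^{-1}e^{\mu y_1/2}\Phi\,e^{\mu x/N}=1,\qquad \Psi:=\iota(\Phi).
\end{equation}
Here $a$ is a generator of $G$. The definition of his group $\mathrm{GRTM}_{(\bar1,1)}(N)$, where $\mu=0$, contains in addition the \emph{special action condition}
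\begin{equation}\label{eq:act}
x+\sum_{g\in G}t_g(\Phi^{-1}y_1\Phi)+\Phi^{-1}\Psi\, z\,\Psi^{-1}\Phi=0.
\end{equation}
Its infinitesimal form is the \emph{special derivation condition}
\begin{equation}\label{eq:der}
\sum_{g\in G}[y_g,t_g\psi]+[z,\psi-\iota\psi]=0.
\end{equation}

For $N=1$, H.~Furusho \cite{F10} showed that the pentagon equation implies the other equations. For $N=2$ and $\mu=0$, Enriquez and Furusho \cite{EF12} deduced the octagon equation from the mixed pentagon equation, assuming \eqref{eq:act} in the group case. Whether \eqref{eq:act} follows from the remaining equations is recorded as open in \cite[\S2]{EF12}, which refers to \cite[Remark 7.8]{En}, and again in \cite[\S1]{F12}.

\subsection{The Kashiwara--Vergne Lie algebra and the case $N=1$}
For $N=1$, the inclusion of $\dmr_0$ in the Kashiwara--Vergne Lie algebra $\krv_2$ of \cite{AT} was proved by Enriquez--Furusho \cite{EF25}, by Schneps \cite{Sch} and by Kawamura; see the account in \cite{KM}. M.~Ren then traced the underlying special derivation property to the harmonic antipode $S_*$.

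\begin{Th}[{\cite[Theorem 1.2]{Ren}}]\label{th:ren}
Let $N=1$ and let $\psi$ be a Lie series with terms of degree at least $3$ only. Then $S_*(\psi_*)=-\psi_*$ if and only if $[\psi(x,y),x]+[\psi(z,y),z]=0$.
\end{Th}

Ren deduced from this that $\dmr_0$ embeds in $\krv_2^{\mathrm{sym}}$. More recently, Kawamura and Maesaka \cite{KM} gave another proof of Theorem~\ref{th:ren} and described the solutions of the Kashiwara--Vergne problem by a weak form of the double shuffle relations. These results concern $N=1$.

\subsection{Main results}
Let $\LL_0$ be the space of Lie series $\psi$ whose coefficients satisfy
\[
(\psi\mid x)=(\psi\mid y_1)=(\psi\mid xy_1)=0,\qquad (\psi\mid y_g)=(\psi\mid y_{g^{-1}})\quad (g\in G).
\]
These conditions involve only degrees $1$ and $2$. Our first theorem extends Theorem~\ref{th:ren} to every $G$.

\begin{Th}\label{th:lie}
Let $G$ be a finite abelian group. For $\psi\in\LL_0$ the following are equivalent.
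\begin{enumerate}
\item $S_*(\psi_*)=-\psi_*$.
\item $\psi$ satisfies the special derivation condition \eqref{eq:der}.
\end{enumerate}
\end{Th}

For $N=1$, substituting $y=-x-z$ turns \eqref{eq:der} into the equation of Theorem~\ref{th:ren}. The second theorem solves the nonlinear antipode relation. It assumes only the usual normalization of $\Phi$.

\begin{Th}\label{th:group}
Let $G$ be a finite abelian group and let $\Phi$ be group-like with $(\Phi\mid x)=(\Phi\mid y_1)=0$. Choose $\mu$ in an algebraic closure of the ground field with $\mu^2=24(\Phi\mid xy_1)$. The following are equivalent.
\begin{enumerate}
\item $S_*(\Phi_*)\cdot\Phi_*=1$.
\item Either $\mu\neq0$, the group $G$ is cyclic, and the octagon equation \eqref{eq:oct} holds for some generator $a$; or $\mu=0$ and the special action condition \eqref{eq:act} holds.
\end{enumerate}
If these conditions hold and $\mu=0$, then \eqref{eq:oct} holds for every $a\in G$.
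\end{Th}

An antipode negates primitive elements and inverts group-like elements. This gives the following corollary at once.

\begin{Cor}\label{cor:dmr}
Every $\psi\in\dmr_0^G$ satisfies \eqref{eq:der}. Every solution $\Phi$ of the double shuffle relations satisfies condition (2) of Theorem~\ref{th:group}.
\end{Cor}

Combined with results of Furusho and Enriquez--Furusho, the corollary extends the theorem of \cite{F10} to all levels and settles the question on \eqref{eq:act}.

\begin{Th}\label{th:pent}
Let $G$ be cyclic of any order $N$. Let $(\varphi,\Phi)$ be a pair of group-like series that satisfies the mixed pentagon equation and $(\Phi\mid y_1)=0$, and let $\mu^2=24(\Phi\mid xy_1)$. Then $\varphi$ is a Drinfeld associator of parameter $\mu$, and $\Phi$ satisfies \eqref{eq:oct} for some generator $a$. If $\mu=0$, then $\Phi$ also satisfies \eqref{eq:act}. In particular, in the notation of \cite{F12},
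\[
\mathrm{GRTM}_{(\bar1,1)}(N)=\mathrm{Pseudo}_{(\bar1,0)}(N).
\]
\end{Th}

The last theorem concerns the Kashiwara--Vergne Lie algebra $\krv_{N+1}$ on the generators $x,y_g$. By \emph{Hoffman's relation} we mean the stuffle relation with the single letter $y_1$; see Section~\ref{sec:kv}.

\begin{Th}\label{th:kv}
Put $I(\psi)=\big(\iota\psi-\psi,\ (t_g\iota\psi)_{g\in G}\big)$.
\begin{enumerate}
\item In each degree $n\geq2$, the map $I$ is a bijection from the set of $\psi\in\LL_0$ that satisfy $S_*(\psi_*)=-\psi_*$ and Hoffman's relation onto the set of $D$-fixed elements of $\krv_{N+1}$.
\item $I:\dmr_0^G\to\krv_{N+1}$ is an injective Lie algebra morphism.
\end{enumerate}
\end{Th}

The proofs rest on one identity, Proposition~\ref{prop:key}. It transports the antipode relation to the quotient of the algebra $A$ of noncommutative series by $zA+Ax$. In this quotient a group-like series remembers exactly its double coset under $e^{\K z}$ and $e^{\K x}$, where $\K$ is the ground field. The octagon equation then comes from the linear independence of characters.

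\begin{Rem}
It is natural to ask for more M\"obius symmetry than $D$. For $N\ge2$ there is none, by Proposition~\ref{prop:sharp}. For $N=1$ the question is whether the double shuffle relations imply duality, which would follow from the conjecture $\dmr_0=\mathfrak{grt}_1$. We do not settle it, and for $N=1$ we claim only new proofs.
\end{Rem}

\begin{Rem}
The idea of comparing the two antipodes is taken from \cite{Ren}, and Proposition~\ref{prop:antipode} extends a formula of that paper. In the depth-graded setting, Goncharov \cite{Gon} had already derived dihedral symmetry from the double shuffle relations for any commutative group. For $N=1$, group-level results appear in \cite{EF25,KM}, and descriptions close to Theorem~\ref{th:kv}(1) appear in \cite{HR,KM}. The operator $m$ of Section~\ref{sec:kv} is the reduced coaction studied in \cite{HR}.
\end{Rem}

{\bf Organization of the paper.} Section~\ref{sec:prelim} computes the harmonic antipode and studies $A/(zA+Ax)$. Section~\ref{sec:lie} proves Theorem~\ref{th:lie}. Section~\ref{sec:group} proves Theorems~\ref{th:group} and~\ref{th:pent}. Section~\ref{sec:kv} proves Theorem~\ref{th:kv} and shows that the symmetry is optimal for $N\ge2$.

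\section{Preliminaries}\label{sec:prelim}
Let $\K$ be a field of characteristic $0$, let $V=\{x\}\cup\{y_g:g\in G\}$, and let $A=\K\langle\langle V\rangle\rangle$, with homogeneous parts $A_k$. The letters are primitive for the shuffle coproduct $\Delta$. Its antipode is $S$, and its space of primitive elements is the completed free Lie algebra $\LL$. The coefficient of a word $w$ in $P$ is $(P\mid w)$, and the \emph{depth} of $w$ is its number of letters other than $x$. We define $P_v$ and $P^v$ by
\[
P=(P\mid 1)+\sum_{v\in V}P_v\,v=(P\mid 1)+\sum_{v\in V}v\,P^v .
\]

Put $\W=\K\oplus\bigoplus_gAy_g$, and let $\pi:A\to\W$ be the projection with kernel $Ax$. We give $\W$ the product
\[
(py_g)\cdot w=p\,y_g\,t_g(w),
\]
with unit $1$. It is topologically free on the elements $Y_{n,g}=x^{n-1}y_g$. The harmonic coproduct is the algebra morphism with
\[
\Delta_*(Y_{n,g})=Y_{n,g}\otimes1+1\otimes Y_{n,g}-\sum_{k=1}^{n-1}\sum_{h\in G}Y_{k,h}\otimes Y_{n-k,h^{-1}g},
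\]
and $S_*$ is its antipode. For a Lie series $\psi$ and a group-like series $\Phi$, both with zero coefficients of $x$ and $y_1$, set
\[
\psi_*=\pi(\psi)+\sum_{n\ge2}\frac{(\psi\mid x^{n-1}y_1)}{n}y_1^n,\qquad
\Phi_*=\Gamma(y_1)\cdot\pi(\Phi),\quad \Gamma(s)=\exp\sum_{n\ge2}\frac{(\Phi\mid x^{n-1}y_1)}{n}s^n .
\]

\begin{Def}[\cite{Rac}]
Such a series $\Phi$ satisfies the double shuffle relations if $\Delta_*(\Phi_*)=\Phi_*\otimes\Phi_*$. The space $\dmr_0^G$ consists of the $\psi\in\LL_0$ for which $\psi_*$ is primitive under $\Delta_*$.
\end{Def}

Racinet's letters are $x$ and $-y_g$. The conventions of \cite{F12} agree with ours after changing the signs of the $Y_{n,g}$ and inverting their second index. For $N\ge3$ the condition $(\psi\mid xy_1)=0$ is usually omitted, since it is automatic (Remark~\ref{rem:two}).

\subsection{Properties of the harmonic antipode}

\begin{Prop}\label{prop:antipode}
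For $p\in A$ and $g\in G$ we have $S_*(py_g)=-t_g\iota S(p)\,y_g$.
\end{Prop}

\begin{proof}
Define $S'$ by the right-hand side and $S'(1)=1$. Since $(py_g)\cdot(p'y_h)=p\,y_g\,t_g(p')\,y_{gh}$, we get
\[
S'\big((py_g)\cdot(p'y_h)\big)=t_h\iota S(p')\,y_h\,t_{gh}\iota S(p)\,y_{gh}=S'(p'y_h)\cdot S'(py_g).
\]
Thus $S'$ is anti-multiplicative. On generators, $S'(Y_{n,g})=-(-z)^{n-1}y_g$. Using $\sum_hy_h=-z-x$, we find
\[
\sum_{k,h}S'(Y_{k,h})\cdot Y_{n-k,h^{-1}g}=-\sum_{k=1}^{n-1}(-z)^{k-1}(-z-x)x^{n-k-1}y_g=S'(Y_{n,g})+Y_{n,g}.
\]
This is the recursion that determines $S_*(Y_{n,g})$.
\end{proof}

From now on, $\equiv$ means congruence modulo $zA+Ax$. We set $\mathcal Q=A/(zA+Ax)$ and
\[
j:\W\to A,\qquad j(w)=\sum_{g\in G}t_g(y_1w).
\]

\begin{Lemma}\label{lem:j}
We have $j(w)\equiv0$ if and only if $w\in\K$. For each $k\ge2$, the elements $y_g^k$ are linearly independent in $\mathcal Q$.
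\end{Lemma}

\begin{proof}
The $y_g$ form a basis of $A_1$ together with either $z$ or $x$. Hence for $k\ge2$ the space $\bigoplus_{g,h}y_gA_{k-2}y_h$ is a complement of $zA+Ax$ in degree $k$. It contains the $y_g^k$, and $j$ embeds the part of $\W$ of degree $k-1$ into it. Finally, $j(1)=-x-z\equiv0$.
\end{proof}

\begin{Prop}\label{prop:key}
For $P,P'\in A$ and $\gamma\in\K[[s]]$,
\[
j\big(S_*(\pi P)\cdot\gamma(y_1)\cdot\pi P'\big)\equiv\sum_{g\in G}t_g\big(\iota S(P)\,y_1\gamma(y_1)\,P'\big).
\]
\end{Prop}

\begin{proof}
Since $\iota S(Ax)=zA$, we may assume $P,P'\in\W$. Put $w=\gamma(y_1)P'=\gamma(y_1)\cdot P'$. For $P=1$ the formula is the definition of $j$. For $P=py_h$ the right-hand side is $-\sum_gt_g(y_{h^{-1}}\iota S(p)y_1w)$. Replacing $g$ by $gh$ turns it into
\[
-\sum_gt_g\big(y_1\,t_h\iota S(p)\,y_h\,t_h(w)\big),
\]
which is $j(S_*(py_h)\cdot w)$ by Proposition~\ref{prop:antipode}.
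\end{proof}

\subsection{Auxiliary results on the quotient $\mathcal Q$}
The subspace $zA+Ax$ is a graded coideal stable under $G$, so $\mathcal Q$ is a cocommutative coalgebra with an action of $G$.

\begin{Lemma}\label{lem:pbw}
\begin{enumerate}
\item If $\xi\in\LL$ and $\xi\equiv0$, then $\xi\in\K x+\K z$.
\item Let $C_g\in\LL$ be homogeneous of degree $n\ge2$, and let $\xi\in\LL$. If $\sum_gy_gC_g+\xi\equiv0$, then all the $C_g$ are equal.
\item Let $U,U'$ be group-like series with coefficients in a commutative $\K$-algebra $R$. Then $U\equiv U'$ if and only if $U'=e^{\alpha z}Ue^{\beta x}$ for some $\alpha,\beta\in R$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose a homogeneous basis $\mathcal B$ of $\LL$ whose elements of degree one are $z$, $x$ and the $y_g$ with $g\ne1$. Order it with $z$ first, $x$ last, and the other elements by increasing degree. The ordered monomials form a basis of $A$ by the Poincar\'e--Birkhoff--Witt theorem. Those containing $z$ span $zA$, and those containing $x$ span $Ax$. So the ordered monomials in $\mathcal B'=\mathcal B\setminus\{x,z\}$ form a basis of $\mathcal Q$. This proves (1).

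For (2), write
\[
\sum_gy_gC_g=\sum_{g\ne1}y_g(C_g-C_1)-(x+z)C_1\equiv\sum_{g\ne1}y_g(C_g-C_1)-[x,C_1].
\]
The products $y_gb$, with $g\neq1$ and $b\in\mathcal B$ of degree $n$, are distinct ordered monomials of length two. Lie elements involve only monomials of length one. Hence $C_g=C_1$.

For (3), successive approximation in the degree writes any group-like $U$ as $e^{\alpha z}U_0e^{\beta x}$, where $U_0$ is an ordered product $\prod_{b\in\mathcal B'}e^{c_bb}$. Then $U\equiv U_0$, and $c_b$ is the coefficient of $b$ in this class. So the class of $U$ determines $U_0$. The converse is clear.
\end{proof}

We call \emph{rotation} the linear map that moves the first letter of each word to the end.

\begin{Lemma}\label{lem:rot}
If $P\in A_n$ with $n\ge2$ is invariant under rotation and $P\equiv0$, then $P\in\K x^n+\K z^n$.
\end{Lemma}

\begin{proof}
Expand $P$ in words in the letters $z$, $x$ and $y_g$ ($g\neq1$). Every rotation of a word occurring in $P$ begins with $z$ or ends with $x$. Reading the word cyclically, every letter other than $x$ is therefore followed by $z$. Such a word is $x^n$ or $z^n$.
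\end{proof}

\section{Proof of Theorem~\ref{th:lie}}\label{sec:lie}
Both conditions are graded, so let $\psi\in\LL_0$ be homogeneous of degree $n$. For $n=1$ both hold: $\psi_*=\psi$ is primitive, $\iota\psi=\psi$, and $\sum_{g,h}(\psi\mid y_h)[y_g,y_{gh}]=0$ by the symmetry of the coefficients. Assume $n\ge2$. Let $E$ be the left-hand side of \eqref{eq:der}, and put
\[
\chi=\psi-\iota\psi,\qquad \kappa=\frac{1+(-1)^n}{n}(\psi\mid x^{n-1}y_1).
\]
Apply Proposition~\ref{prop:key} with $\gamma=1$ to $(P,P')=(\psi,1)$ and to $(1,\psi)$. Since $S\psi=-\psi$ and $S_*(y_1^n)=(-y_1)^n$, we obtain
\begin{equation}\label{eq:T}
j\big(S_*(\psi_*)+\psi_*\big)\equiv T:=\sum_gy_g\,t_g\chi+\sum_g[y_g,t_g\iota\psi]+\kappa\sum_gy_g^{n+1}.
\end{equation}
By Lemma~\ref{lem:j}, condition (1) is equivalent to $T\equiv0$. If $\kappa=0$ and $\chi$ is $G$-invariant, then
\begin{equation}\label{eq:TE}
T=-(x+z)\chi+\sum_g[y_g,t_g\iota\psi]\equiv-[x,\chi]+\sum_g[y_g,t_g\iota\psi]=\iota(E).
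\end{equation}

\subsection{From (1) to (2)}
Suppose $T\equiv0$. If $n=2$, then $\kappa=0$ because $\psi\in\LL_0$. If $n\ge3$, take the component of bidegree $(2,n-1)$ of $\Delta(T)$ in $\mathcal Q\otimes\mathcal Q$. The first two sums in \eqref{eq:T} contribute nothing, so
\[
\kappa\binom{n+1}{2}\sum_gy_g^2\otimes y_g^{n-1}=0 .
\]
Lemma~\ref{lem:j} gives $\kappa=0$. Now Lemma~\ref{lem:pbw}(2) shows that $\chi$ is $G$-invariant. By \eqref{eq:TE}, the Lie element $\iota(E)$ is congruent to $0$, and it vanishes by Lemma~\ref{lem:pbw}(1).

\subsection{From (2) to (1)}\label{sec:lieconv}
Suppose $E=0$. The first sum in $E$ is $G$-invariant, so $[z,t_g\chi-\chi]=0$. The centralizer of $z$ in $\LL$ is $\K z$, hence $t_g\chi=\chi$. The depth one part of $E$ is $-[x,\chi^{(1)}]$, where $\chi^{(1)}$ is the depth one part of $\chi$. So $\chi^{(1)}=0$. Since the depth one part of $\psi$ is $\sum_g(\psi\mid x^{n-1}y_g)\ad_x^{n-1}y_g$, we have $n\kappa=(\chi\mid x^{n-1}y_1)=0$. Now \eqref{eq:TE} gives $T\equiv0$. \qed

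\begin{Rem}\label{rem:two}
Formula \eqref{eq:T} holds for every Lie element of degree $2$. Its image in the commutative ring $\K[y_g:g\in G]/(\sum_gy_g)$, obtained by setting $x=0$, is $\kappa\sum_gy_g^3$. For $N\ge3$ the sum is nonzero, so the antipode relation forces $(\psi\mid xy_1)=0$.
\end{Rem}

\section{Proof of Theorems~\ref{th:group} and~\ref{th:pent}}\label{sec:group}
We extend scalars so that $\mu\in\K$. Set
\[
F(s)=s\,\Gamma(s)\Gamma(-s)=s+\frac{\mu^2}{24}s^3+\cdots,\qquad F_\mu(s)=\frac{e^{\mu s/2}-e^{-\mu s/2}}{\mu},\qquad F_0(s)=s.
\]
For a power series $f$ and a parameter $\tau$, put
\[
T(f)=\sum_gt_g\big(\Psi^{-1}f(y_1)\Phi\big),\qquad U(\tau)=\Psi^{-1}e^{\tau y_1}\Phi,\qquad U=U(0).
\]
The linear part of $U(\tau)$ is $b+\tau y_1$, where $b=\sum_g\big((\Phi\mid y_g)-(\Phi\mid y_{g^{-1}})\big)y_g$. The octagon equation reads
\begin{equation}\label{eq:oct2}
t_aU(-\mu/2)=e^{\mu z/N}\,U(\mu/2)\,e^{\mu x/N}.
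\end{equation}
We have $S_*(\Phi_*)\cdot\Phi_*=S_*(\pi\Phi)\cdot\Gamma(-y_1)\Gamma(y_1)\cdot\pi\Phi$ and $\iota S(\Phi)=\Psi^{-1}$. Proposition~\ref{prop:key} and Lemma~\ref{lem:j} therefore give
\begin{equation}\label{eq:crit}
S_*(\Phi_*)\cdot\Phi_*=1\iff T(F)\equiv0.
\end{equation}

Let $\mathcal O$ be the graded dual of $\mathcal Q$. It is a commutative algebra that separates the elements of $\mathcal Q$. Evaluation at a group-like series is a character of $\mathcal O$.

\subsection{From (1) to (2)}
Assume $T(F)\equiv0$. We first recover the reflection formula for $\Gamma$.

\begin{Lemma}\label{lem:refl}
$F=F_\mu$.
\end{Lemma}

\begin{proof}
The map $\theta\mapsto\theta(U(\tau))$ is an algebra morphism from the invariants $\mathcal O^G$ to $\K[\tau]$. Let $R$ be its image. For $k\ge2$, Lemma~\ref{lem:j} and averaging give an invariant $\theta$, homogeneous of degree $k$, with $\theta(y_g^k)=1$ for all $g$. Then $\theta(U(\tau))$ has degree exactly $k$. Since also $1\in R$, the subalgebra $R$ has codimension at most one.

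Define a linear form on $\K[\tau]$ by $\ell(\tau^k)=F^{(k)}(0)$. For invariant $\theta$,
\[
\ell\big(\theta(U(\tau))\big)=\theta\big(\Psi^{-1}F(y_1)\Phi\big)=\theta(T(F))/N=0.
\]
As $\ell(\tau)=1$, it follows that $R=\ker\ell$. Because $F$ is odd and $F'''(0)=\mu^2/4$, this algebra contains $\tau^2$ and $\tau^3-\frac{\mu^2}{4}\tau$. It therefore contains $\tau^{2k+3}-\frac{\mu^2}{4}\tau^{2k+1}$ for all $k\ge0$. Hence $F^{(2k+1)}(0)=(\mu/2)^{2k}$, as required.
\end{proof}

\emph{The case $\mu\neq0$.} By the lemma, $T(F)\equiv0$ says that
\[
\sum_gt_gU(\mu/2)\equiv\sum_gt_gU(-\mu/2).
\]
Distinct characters of $\mathcal O$ are linearly independent and $\K$ has characteristic $0$. So $U(\mu/2)\equiv t_aU(-\mu/2)$ for some $a\in G$. By Lemma~\ref{lem:pbw}(3), $t_aU(-\mu/2)=e^{\alpha z}U(\mu/2)e^{\beta x}$ for some $\alpha,\beta$. In degree one this gives
\begin{equation}\label{eq:lin}
t_ab-b-\frac\mu2(y_a+y_1)=\alpha z+\beta x.
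\end{equation}
The left-hand side does not involve $x$, so $\alpha=\beta$ and the right-hand side is $-\alpha\sum_gy_g$. Add the coefficients of the $y_g$ over any subgroup $G'$ containing $a$. The result is $\mu=\alpha|G'|$. Taking $G'=G$ and then $G'=\langle a\rangle$ shows that $\alpha=\mu/N$ and that $a$ generates $G$. This is \eqref{eq:oct2}.

\emph{The case $\mu=0$.} Now $T(F)=\sum_gt_g(U\eta)$, where $\eta=\Phi^{-1}y_1\Phi\in\LL$. Let $\mathfrak m_g\subset\mathcal O$ be the kernel of the character given by $t_gU$. Since $\eta$ is primitive, the linear form $\theta\mapsto\theta(t_g(U\eta))$ vanishes on $\mathfrak m_g^2$.

Let $G'=\{g:\mathfrak m_g=\mathfrak m_1\}$. By the Chinese remainder theorem there is $e\in\mathcal O$ with $e-1\in\mathfrak m_1^2$ and $e\in\mathfrak m_g^2$ for all $g\notin G'$. Evaluating $e\theta$ on $T(F)$, for all $\theta\in\mathcal O$, gives $\sum_{g\in G'}t_g(U\eta)\equiv0$. In degree one this says $\sum_{g\in G'}y_g\in\K x+\K z$, which forces $G'=G$.

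Thus, for each $a\in G$, we have $t_aU=e^{\alpha z}Ue^{\beta x}$ for some $\alpha,\beta$. Equation \eqref{eq:lin} holds with $\mu=0$ and gives $\alpha=\beta=0$. So $U$ is $G$-invariant, which is the last assertion of the theorem.

Consequently $U\xi=T(F)\equiv0$, where $\xi=\sum_gt_g\eta$. Over $\K[\epsilon]/(\epsilon^2)$, the group-like series $U(1+\epsilon\xi)$ and $U$ are congruent. Hence $U(1+\epsilon\xi)=e^{\alpha z}Ue^{\beta x}$, and comparison in degree one gives $\alpha=\beta=-\epsilon$. So $U\xi=-zU-Ux$, which is \eqref{eq:act}.

\subsection{From (2) to (1)}
By \eqref{eq:crit}, it suffices to prove $T(F_\mu)\equiv0$ and $F=F_\mu$.

If $\mu\ne0$, then \eqref{eq:oct2} gives $t_aU(-\mu/2)\equiv U(\mu/2)$. Summing the $G$-translates gives $T(F_\mu)\equiv0$.

If $\mu=0$, then \eqref{eq:act} shows that $U^{-1}zU$ is $G$-invariant. So $t_gU=e^{\alpha z}U$ for some $\alpha$, and $\alpha=0$ because $b$ does not involve $x$. Therefore $T(F_0)=U\sum_gt_g(\Phi^{-1}y_1\Phi)=-Ux-zU\equiv0$.

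To identify $F$, work modulo words of depth at least two, and write $s=\ad_x$. Then $\Phi=1+\sum_g\phi_g(s)y_g$ with $\phi_g(s)=\sum_n(\Phi\mid x^{n-1}y_g)s^{n-1}$, and
\[
U(\tau)=1+\tau y_1+\sum_g\beta_g(s)y_g,\qquad \beta_g(s)=\phi_g(s)-\phi_{g^{-1}}(-s).
\]
Put $B_g=\beta_g+1/s$. The definition of $\Gamma$ gives $F'/F=B_1$.

If $\mu=0$, the depth one part of \eqref{eq:act} is $-\sum_gs\beta_g(s)y_g=0$. So $B_1=1/s$ and $F=F_0$.

If $\mu\neq0$, put $\nu=\mu/N$. To the same order, $e^{\nu z}=\big(1+\frac{e^{-\nu s}-1}{s}\sum_gy_g\big)e^{-\nu x}$. The coefficient of $y_g$ in \eqref{eq:oct2} then gives
\[
B_{a^{-1}g}-\frac\mu2\delta_{a^{-1}g,1}=e^{-\nu s}\Big(B_g+\frac\mu2\delta_{g,1}\Big).
\]
Use this successively for $g=1,a^{-1},\dots,a^{1-N}$. We obtain $B_1-\frac\mu2=e^{-\mu s}(B_1+\frac\mu2)$, so $B_1=\frac\mu2\coth\frac{\mu s}{2}=F_\mu'/F_\mu$. Both $F$ and $F_\mu$ begin with $s$, hence $F=F_\mu$. \qed

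\begin{Rem}
Solving \eqref{eq:lin} gives $(\Phi\mid y_{a^k})-(\Phi\mid y_{a^{-k}})=-\frac{(N-2k)\mu}{2N}$ for $0<k<N$. These are the weight one relations that are imposed separately in \cite{Rac,F12}. Over a field they thus follow from the double shuffle relations, for a suitable generator $a$.
\end{Rem}

\subsection{Proof of Theorem~\ref{th:pent}}
The mixed pentagon equation is
\[
\Phi^{1,2,34}\,\Phi^{12,3,4}=\varphi^{2,3,4}\,\Phi^{1,23,4}\,\Phi^{1,2,3}
\]
in the cyclotomic infinitesimal braid group $\exp\mathfrak t^0_{4,N}$; see \cite[\S2]{EF12}. The letters $A,B(k),C$ used there are our $x,y_{\zeta^k},z$, for a fixed generator $\zeta$ of $G$. We use three published facts.
\begin{enumerate}
\item[(a)] \cite[\S2]{EF12} The mixed pentagon equation and $(\Phi\mid y_1)=0$ imply $(\Phi\mid x)=0$ and $\varphi=\delta_{N1}(\Phi)$. Here $\delta_{N1}$ sets $y_g=0$ for $g\neq1$, and it extends to a morphism $\mathfrak t_{4,N}\to\mathfrak t_4$.
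\item[(b)] \cite{F10} A group-like solution $\varphi(x,y)$ of the pentagon equation without linear terms is a Drinfeld associator of parameter $\mu$ whenever $\mu^2=24(\varphi\mid xy)$.
\item[(c)] \cite[main theorem]{F12} The mixed pentagon equation and $(\Phi\mid y_1)=0$ imply the double shuffle relations for $\Phi$.
\end{enumerate}
By (a), applying $\delta_{N1}$ to the mixed pentagon equation gives the pentagon equation for $\varphi$, and $(\varphi\mid xy)=(\Phi\mid xy_1)$. So (b) gives the assertion on $\varphi$. The assertions on $\Phi$ follow from (c) and Theorem~\ref{th:group}.

Finally, $\mathrm{GRTM}_{(\bar1,1)}(N)$ is by definition the subset of $\mathrm{Pseudo}_{(\bar1,0)}(N)$ cut out by \eqref{eq:act}. For a pair in the latter set, $\varphi$ has parameter $0$. Hence $(\Phi\mid xy_1)=(\varphi\mid xy)=0$, and \eqref{eq:act} holds. \qed

\section{The double shuffle Lie algebra and the Kashiwara--Vergne Lie algebra}\label{sec:kv}

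\subsection{The Kashiwara--Vergne Lie algebra}
A tuple $u=(a_v)_{v\in V}$ of Lie series acts on $A$ as the derivation $v\mapsto[v,a_v]$. The bracket of $u$ and $u'$ has components $u(a'_v)-u'(a_v)+[a_v,a'_v]$. The tuple is \emph{special} if $\sum_v[v,a_v]=0$. Its divergence is the cyclic word
\[
\dv(u)=\Big|\sum_{v\in V}v\,(a_v)_v\Big|\in A/[A,A].
\]
The Lie algebra $\krv_{N+1}$ consists of the special tuples whose divergence is a sum of series in the single letters $z$ and $v\in V$ \cite{AT,AKKN}.

Adjoining $a_z=0$ identifies special tuples with families $(a_v)_{v\in V\cup\{z\}}$ satisfying $\sum_v[v,a_v]=0$, taken up to adding one Lie series to all the entries. A permutation $\sigma$ of $V\cup\{z\}$ defines an automorphism of $A$, and it acts on such families by $(\sigma a)_{\sigma v}=\sigma(a_v)$. This defines the action of $D$. For $N=1$ it is part of the $S_3$-action considered in \cite{Ren}.

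\begin{Lemma}\label{lem:fixed}
In degree $n\ge2$, the map $I$ is a bijection from the solutions $\psi\in\LL_0$ of \eqref{eq:der} onto the $D$-fixed special tuples. Its inverse is $u\mapsto a_{y_1}-a_x$.
\end{Lemma}

\begin{proof}
A $G$-fixed tuple corresponds to a family $(a_x,a_{y_g},a_z)=(0,t_g\psi,\chi)$ with $\chi$ invariant under $G$. Its image under $\iota$ is $(\iota\chi,t_g\iota\psi,0)$. The two families are equivalent if and only if $\chi=\psi-\iota\psi$. In that case the tuple is $I(\psi)$, and speciality is \eqref{eq:der}. The argument of Section~\ref{sec:lieconv} shows that \eqref{eq:der} implies the $G$-invariance of $\psi-\iota\psi$, and also $(\psi\mid xy_1)=0$ when $n=2$.
\end{proof}

\subsection{The divergence and Hoffman's relation}
Let $\lambda:\W\to\K$ extract the coefficient of $y_1$, and put $\partial=(\id\otimes\lambda)\Delta_*$. This is the derivation of $\W$ with $\partial Y_{1,g}=\delta_{g,1}$ and $\partial Y_{n,g}=-Y_{n-1,g}$ for $n\ge2$. \emph{Hoffman's relation} is $\partial\psi_*=0$. It holds on $\dmr_0^G$, since $\psi_*$ is then primitive and $\lambda(\psi_*)=0$.

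Define a linear map on $A$ by contracting two equal adjacent letters:
\[
m(v_1\cdots v_k)=\sum_{i:\,v_i=v_{i+1}}v_1\cdots\widehat{v_i}\cdots v_k .
\]

\begin{Lemma}\label{lem:hoff}
Let $\psi\in\LL$ have degree $n\ge2$, and put $c=(\psi\mid x^{n-1}y_1)$. Then
\[
\partial\psi_*=\pi\big(m(\psi)+\psi^{y_1}+\psi_x\big)+c\,y_1^{n-1}.
\]
\end{Lemma}

\begin{proof}
Let $\partial_x$ be the derivation of $A$ with $x\mapsto1$ and $y_g\mapsto0$. Take a nonempty word $w\in\W$. The operator $\partial$ shortens each maximal block $x^k$, $k\ge1$, with coefficient $-1$. The operators $m$ and $\partial_x$ do so with coefficients $k-1$ and $k$. In addition, $\partial$ deletes a letter $y_g$ that directly follows another $y_g$, and it deletes an initial $y_1$. Hence $\partial w=m(w)-\partial_xw+w^{y_1}$.

We have $\partial_x\psi=0$, because $\psi$ is a Lie element of degree at least two. Applying $\pi$ to this equation gives $\partial_x\pi(\psi)=-\pi(\psi_x)$. In degree $n$, the projection $\pi$ commutes with $m$ and with $P\mapsto P^{y_1}$. The correction term in $\psi_*$ contributes $c\,y_1^{n-1}$.
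\end{proof}

\begin{Prop}\label{prop:div}
Let $u$ be a $G$-fixed special tuple of degree $n\ge2$, and put $\psi=a_{y_1}-a_x$. Then $u\in\krv_{N+1}$ if and only if $\partial\psi_*=0$.
\end{Prop}

\begin{proof}
Put $H=\sum_vv\,a_v=\sum_va_vv$ and $c=(\psi\mid x^{n-1}y_1)$. The element $H$ is invariant under rotation, and $(a_v)^{v'}=(a_{v'})_v$. Contracting the first two letters of $H$ gives $\sum_vv\,(a_v)^v=\sum_vv\,(a_v)_v$. Contracting the other adjacent pairs gives the rotations of this element. So $m(H)$ is invariant under rotation, and $|m(H)|=n\dv(u)$. Rotation-invariant elements map isomorphically to cyclic words. Thus $u\in\krv_{N+1}$ if and only if
\begin{equation}\label{eq:span}
m(H)=\beta(-z)^n+\sum_{v\in V}\alpha_vv^n\qquad\text{for some scalars }\beta,\alpha_v.
\end{equation}

Suppose \eqref{eq:span} holds. A Lie element of degree $n$ contains no power of a letter, so $H$ contains neither $v^{n+1}$ nor $x^ny_1$. The first fact gives $(m(H)\mid v^n)=0$, that is, $\alpha_v=-\beta$. The second gives $(a_x\mid x^{n-1}y_1)=0$ and
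\[
\beta=(m(H)\mid x^{n-1}y_1)=(H\mid x^{n-1}y_1y_1)=(a_{y_1}\mid x^{n-1}y_1)=c.
\]
Hence \eqref{eq:span} implies
\begin{equation}\label{eq:cong}
m(H)+c\sum_gy_g^n\equiv0.
\end{equation}
Conversely, \eqref{eq:cong} implies \eqref{eq:span} by Lemma~\ref{lem:rot}.

Now write $m(H)=\sum_vv\,r_v$, where $r_v=m(a_v)+(a_v)^v$. Substituting $x=-z-\sum_gy_g$ in the first letter, and using $G$-invariance, gives $m(H)\equiv\sum_gt_g\big(y_1(r_{y_1}-r_x)\big)$. Since $(a_x)^{y_1}=(a_{y_1})_x$ and $(a_x)^x=(a_x)_x$, we have
\[
r_{y_1}-r_x=m(\psi)+\psi^{y_1}+(a_x)^{y_1}-(a_x)^x=m(\psi)+\psi^{y_1}+\psi_x .
\]
By Lemma~\ref{lem:hoff}, the left-hand side of \eqref{eq:cong} is congruent to $j(\partial\psi_*)$. Lemma~\ref{lem:j} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:kv}}
Part (1) follows from Theorem~\ref{th:lie}, Lemma~\ref{lem:fixed} and Proposition~\ref{prop:div}. It shows that $I$ maps $\dmr_0^G$ into $\krv_{N+1}$ in degrees at least two. In degree one, $I(\psi)=(0,(t_g\psi)_g)$ is special, and its divergence vanishes because $(\psi\mid y_1)=0$. The map $I$ is injective, since its $y_1$-component is $\iota\psi$.

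Let $d_\psi$ be the derivation with $x\mapsto0$ and $y_g\mapsto[y_g,t_g\psi]$. Racinet \cite{Rac} proved that $\dmr_0^G$ is closed under the Ihara bracket $\langle\psi,\psi'\rangle=d_\psi\psi'-d_{\psi'}\psi+[\psi,\psi']$. By \eqref{eq:der}, $d_\psi(z)=[z,\psi-\iota\psi]$. It follows that $I(\psi)$ acts on $A$ as $\iota d_\psi\iota$, which commutes with $G$. So the $y_g$-component of $[I(\psi),I(\psi')]$ is $t_g\iota\langle\psi,\psi'\rangle$. In degrees at least two, a special tuple is determined by its $y_g$-components. Hence $[I(\psi),I(\psi')]=I\langle\psi,\psi'\rangle$. \qed

\subsection{Optimality of the dihedral symmetry}

\begin{Prop}\label{prop:sharp}
Let $N\ge2$. A permutation of $V\cup\{z\}$ that fixes every element of degree $8$ of $I(\dmr_0^G)$ preserves the set $\{x,z\}$.
\end{Prop}

\begin{proof}
Let $\phi(x,y)\in\dmr_0$ be the Ihara bracket of the generators of degrees $3$ and $5$. It is nonzero and has no term of depth one. Put $\psi=\phi(x,\sum_gy_g)$. The Hopf algebra morphism $x^{n-1}y\mapsto\sum_gY_{n,g}$ sends $\phi_*=\pi(\phi)$ to $\psi_*=\pi(\psi)$, so $\psi\in\dmr_0^G$.

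The family attached to $I(\psi)$ has $a_x=0$, $a_{y_g}=\psi$ for all $g$, and $a_z=\psi-\iota\psi$. These three values are distinct. Indeed, $\psi$ and $\iota\psi$ are nonzero, and $\psi=\iota\psi$ would give $[\sum_gy_g,\psi]=0$ by \eqref{eq:der}. A permutation that fixes $I(\psi)$ preserves the partition of the letters by the value of $a_v$. The only block with more than one element is $\{y_g:g\in G\}$.
\end{proof}

A M\"obius transformation that preserves both $\{0,\infty\}$ and the set of $N$-th roots of unity belongs to $D$. So the additional symmetries of the punctured sphere that exist for $N=2$ and $N=4$ are not consequences of the double shuffle relations. For $N=4$, the incompleteness of these relations was found by Zhao \cite{Zhao}, even after adding the distribution relations.

\end{document}
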